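# A provable noise advantage for digital-analog quantum learning on Rydberg atom arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu et al. found numerically, on eight qubits, that digital-analog learning circuits on Rydberg atom arrays tolerate noise better than their digital counterparts. We prove an exponential separation for the same two Ansätze and noise strengths. On $n$-bit parity, a noisy digital-analog classifier reaches accuracy $1-\epsilon$ with $O(n^2/\epsilon)$ layers, whereas the noisy digital classifier has single-shot accuracy at most $1/2+e^{-\Omega(n)}$ at every depth and parameter setting. Related separations hold for almost every binary labeling and for anomaly detection on quantum data. We also show that $\Theta(nD^2/\epsilon)$ noisy analog layers are sufficient, and in the worst case necessary, to reproduce a noiseless circuit of depth $D\le n$ with infidelity $\epsilon$. With more layers, the analog error can be made arbitrarily small whatever its correlations in time.

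## I. Introduction

Rydberg atom arrays combine accurate single-qubit rotations with global evolution under a native interacting Hamiltonian. These operations suit variational quantum algorithms (VQAs), which need trainable gates and a source of entanglement. Lu et al. [1] alternated them to form a digital-analog (DA) learning circuit. Under noise modeled on the Aquila processor [2], it outperformed a digital circuit in digit classification and in phase boundary learning.

That comparison used trained circuits on eight qubits. It left open how the advantage scales, whether better training could remove it, and how the evolution time should be chosen. In this paper, we address these questions analytically.

### A. Two Ansätze on a Rydberg chain

Both Ansätze of Ref. [1] place $\ell$ entangling layers between layers of arbitrary single-qubit gates on $n$ qubits. In the DA Ansatz $\mathcal A^n_\ell$, the entangling layer is a global quench $e^{-itH}$. In the digital Ansatz $\mathcal D^n_\ell$, it consists of one generalized CNOT gate on each of the $n-1$ bonds. Neither uses ancillas or intermediate measurements.

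Section II defines the noise models and determines the cost of suppressing analog noise. Section III gives the learning separations, and Section IV concludes. The appendices contain the remaining proofs.

### B. Related work, contributions, and limitations

DA circuits are universal without noise [3, 4], and simulations support their robustness [1, 5]. Rigorous stability results bound the effect of static calibration errors [6] and static random perturbations [7]. These bounds do not vanish at fixed noise strength, and they do not limit digital circuits. Short pulses are known to help when errors grow with pulse duration [8], and perturbative tradeoffs between resilience and runtime appear in Ref. [9].

For noisy learning circuits, local depolarization causes signals to decay with *depth* [10, 11], and Rademacher complexity has been used to bound expressivity [12]. Our digital bounds decay with the *number of qubits* and already hold after one layer.

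Our main contributions are the learning separations and the tight depth bound. The constructions draw on several known ideas:

- random decoupling and random product formulas [13–15];
- Hadamard-matrix recoupling [16];
- composite Ising gates and Fourier pulse design [17, 18];
- Drucker's random choice of time scale for prediction [19], which we use to remove the slow-noise requirement of composite pulses [20].

Like Ref. [1], we treat single-qubit gates and transfers between atomic levels as ideal, and we omit decay. These idealizations matter more here because our circuits are deeper. The exponential digital bounds rely on independent gate errors and on a first layer that acts on every bond, as in Ref. [1]. Our results concern the best attainable performance. They do not establish convergence of training or an advantage over classical learning.

## II. Theory

We set $\hbar=1$ and take an open chain with fixed spacing $a>2\,\mu$m, governed by

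$$
H=\frac{\Omega}{2}\sum_jX_j-\Delta\sum_j\hat n_j+\sum_{i<j}V_{ij}\hat n_i\hat n_j,
\qquad V_{ij}=\frac{C_6}{|\vec r_i-\vec r_j|^6},
\tag{1}
$$

where $\hat n_j=(1-Z_j)/2$ and $C_6=2\pi\times862690\ \mu\mathrm{s}^{-1}\mu\mathrm m^6$. We keep the full van der Waals tail. Asymptotic constants may depend on $\Omega,\Delta,a$ and the noise strengths.

Let $\tau$ be the normalized trace, $\|A\|_p=\tau(|A|^p)^{1/p}$, and $\|A\|$ the operator norm. The process fidelity of a random circuit $U$ with a target $W$ is

$$
F=\mathbb E\,|\tau(W^\dagger U)|^2 .
$$

A target has *depth $D$* if it consists of single-qubit gates and $D$ layers of controlled-$Z$ (CZ) gates on disjoint neighboring pairs.

### A. Noise models

Following Ref. [1], each quench has fresh, independent Gaussian errors. Their standard deviations are $0.1\ \mu\mathrm s^{-1}$ in $\Delta$, one percent in $\Omega$, and $\sigma_r=0.1\ \mu$m in each atomic coordinate. Transverse displacements may be included or omitted.

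We truncate these Gaussians at ten standard deviations, since $V_{ij}$ would otherwise have infinite mean. This changes each distribution by less than $10^{-22}$ in total variation. The $ZZ$ couplings $J_{ij}=V_{ij}/4$ then satisfy

$$
J_{j,j+1}\ge J_->0,\qquad J_{ij}\le J_+/|i-j|^6
\tag{2}
$$

for constants $J_\pm$.

The digital gate on bond $j$ is

$$
e^{-i\theta_j(1-Z_j)(1-X_{j+1})}=e^{-4i\theta_j\Pi_j},\qquad
\Pi_j=|1\rangle\langle1|_j\otimes|-\rangle\langle-|_{j+1}.
$$

Each angle is an independent Gaussian with standard deviation $\sigma=0.065$, corresponding to 99% average gate fidelity. We allow a different mean angle for every gate and any fixed order of the gates in a layer. With $\Pi^\perp=1-\Pi$, the averaged gate acts as

$$
\mathcal G(O)=\Pi O\Pi+\Pi^\perp O\Pi^\perp+\mu\,\Pi O\Pi^\perp+\bar\mu\,\Pi^\perp O\Pi ,
\tag{3}
$$

where $|\mu|^2=1-\lambda$ and $\lambda=1-e^{-16\sigma^2}\approx0.06537$.

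### B. Choice of depth and quench time

A quench of short duration $t$ has infidelity of order $nt^2$, but contributes an entangling phase of order $t$. Many short quenches can therefore outperform one long quench. The following theorem gives the resulting cost and shows that no DA circuit has better worst-case scaling.

**Theorem 1.** *Fix $\Omega,\Delta,a$.*

*(a) Every depth-$D$ target can be implemented with $F\ge1-\epsilon$ by a noisy DA circuit with $\ell=O(nD^2/\epsilon)$ equal quenches and randomized single-qubit gates. On every input, the probability of every output event is within $\epsilon$ of its ideal value.*

*(b) There are constants $c,\epsilon_0>0$ with the following property. For all $n\ge2$ and $1\le D\le n$, some target of depth at most $D$ requires*

$$
\ell\ge c\,nD^2/\epsilon
$$

*to reach $F\ge1-\epsilon$ with $\epsilon\le\epsilon_0$. This holds even if every quench has its own duration.*

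Part (a) applies at the Hamiltonian parameters of Ref. [1]. The construction does not depend on the target's single-qubit angles, so it approximates the output probabilities over the entire parameter space. By averaging, some fixed choice of the random gates attains the same fidelity.

Reference [1] suggested that $t=2\pi/\Omega$ is a good choice independently of the problem, and asked for a rigorous analysis. For the targets in part (b), Appendix B shows that a common quench time must satisfy $t=O(\epsilon/(nD))$. Thus no fixed time suffices for all targets and accuracies.

Digital gates admit no analogous suppression, even if they are placed freely. After the first noisy gate, the Choi state of the circuit has largest eigenvalue

$$
\tfrac12+\tfrac14\sqrt{4-3\lambda}<0.988,
$$

by Eq. (3) and $\tau(\Pi)=1/4$. Further mixtures of unitaries cannot increase this eigenvalue. Every circuit on the same qubits that contains a noisy digital gate therefore has $F<0.988$.

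Theorem 1 uses fresh noise in every quench, whereas real atoms may keep their displacements or drift. Suppression remains possible in those cases.

**Theorem 2.** *For every depth-$D$ target and $\epsilon>0$, one randomized DA circuit achieves $F\ge1-\epsilon$ for every noise process that respects the cutoffs and is independent of the random gates. It uses at most $\exp[\mathrm{poly}(nD/\epsilon)]$ layers.*

*If the errors of successive quenches are independent and identically distributed conditional on a variable fixed for each shot, then $\mathrm{poly}(nD/\epsilon)$ layers suffice. This includes frozen disorder, with or without additional fresh noise.*

## III. Results

We consider supervised learning on classical data and anomaly detection on quantum data. For explicit constants, we keep the spacing $a\approx8.90\ \mu$m selected in Ref. [1] and set $\Omega=0$ during the quenches. All single-qubit gates are then deterministic.

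**Lemma 1.** *Let $m\ge4$ be a power of two, and let $M$ be a set of disjoint bonds. A block of $m$ equal quenches implements $e^{-i\Phi}\prod_{e\in M}\mathrm{CZ}_e$, where $\Phi$ is random and diagonal. For every basis configuration $z$ and atom $j$, the change $\delta_j(z)$ in $\Phi$ on flipping that atom satisfies*

$$
\mathbb E\sin^2\frac{\delta_j(z)}2\le\frac{0.026}{m}.
\tag{4}
$$

The proof is in Appendix C. The digital bounds below are proved in Appendix D.

### A. Binary classification

We encode $x\in\{0,1\}^n$ as $|x\rangle$, a special case of the product encoding in Ref. [1], and read the label from the first qubit. Accuracy is the probability of the correct label for uniform $x$. Noise is drawn afresh for each shot.

**Theorem 3.** *Let $n\ge2$ and let the label be $x_1\oplus\cdots\oplus x_n$.*

*(a) For every power of two $m\ge4$, a noisy DA circuit with $\ell=m(n-1)$ layers has single-shot error at most $0.026(n-1)^2/\ell$ on every input.*

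*(b) Every noisy digital circuit $\mathcal D^n_\ell$, at every depth, has single-shot accuracy at most $(1+\beta_n)/2$, where*

$$
\beta_n=(1-\lambda/52)^{\frac12\lfloor(n-1)/4\rfloor}.
$$

*If the gates act sequentially along the chain, in either direction, one may take*

$$
\beta_n=0.984^{\lfloor(n-1)/2\rfloor}.
\tag{5}
$$

*Proof of (a).* For $j=n-1,\dots,1$, apply the block of Lemma 1 to bond $(j,j+1)$ between Hadamard gates on atom $j$. Ideally, this adds bit $j+1$ to bit $j$ modulo two.

All later steps commute with $Z_j$, so in the analysis we may measure atom $j$ immediately after its step. Each step then acts on a basis state and fails with probability $\sin^2(\delta_j/2)$. Its noise is independent of that state. Equation (4) and a union bound give the claim. ∎

The table evaluates these bounds for sequential digital gates.

| $n$ | Digital accuracy, any depth | DA accuracy | DA layers |
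|---|---|---|---|
| 8 | $\le97.7\%$ | $\ge99.4\%$ | 224 |
| 64 | $\le80.4\%$ | $\ge99.3\%$ | 16,128 |
| 256 | $\le56.5\%$ | $\ge99.3\%$ | 261,120 |

By Jensen's inequality, the digital cross-entropy loss is at least $\ln2-\beta_n$. Even its global minimum is therefore exponentially close to the loss of random guessing. Moreover, some input has bias at most $\beta_n$ toward its correct label, so a majority vote that is reliable on every input needs exponentially many shots.

The separation also holds for typical labelings, and there it extends to the average accuracy of a majority vote.

**Theorem 4.** *There are constants $C,c>0$ such that a fraction $1-o(1)$ of all binary labelings of $\{0,1\}^n$ have both of the following properties.*

*(a) For every $\epsilon>0$, some noisy DA circuit has single-shot accuracy at least $1-\epsilon-2^{-n/4}$.*

*(b) For every odd $S$, every noisy digital circuit $\mathcal D^n_\ell$ followed by a majority vote over $S$ shots has accuracy at most $\frac12+C\sqrt S\,e^{-cn}$.*

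*Proof of (a).* By Chebyshev's inequality, almost every labeling differs from a balanced labeling on at most a fraction $2^{-n/4}$ of the inputs. A balanced labeling is the first output bit of a permutation of $\{0,1\}^n$. Decompose that permutation into neighboring CZ gates and single-qubit gates, and apply Theorem 1(a). ∎

Unlike the parity circuit, this circuit may be exponentially deep.

### B. Anomaly detection on a quantum phase

Variational anomaly detection [21] trains a circuit to minimize the output density $\mathcal L=n^{-1}\sum_j\langle\hat n_j\rangle$ on a reference ground state. We take that state from the valence bond solid phase of the periodic XXZ chain studied in Ref. [1]. At $J_6=0$, $\alpha=1/2$ and $J_3>0$, its Hamiltonian is

$$
H_{\rm learn}=J_3\sum_r\Big[X_rX_{r+1}+Y_rY_{r+1}+\tfrac12(X_rX_{r+2}+Y_rY_{r+2})\Big].
$$

For even $n$, the product of singlets on bonds $(2i-1,2i)$ is a ground state, by the Majumdar–Ghosh argument [22]. Indeed, $H_{\rm learn}$ is $J_3/2$ times the sum of $2(\vec S^{\,2}-S_z^2)-3$ over consecutive triples, where $\vec S$ is their total spin. Each term is minimized at spin $1/2$, and every triple contains a singlet.

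**Theorem 5.** *Use this training state, with even $n\ge8$.*

*(a) For every power of two $\ell\ge4$, the noisy DA Ansatz achieves $\mathcal L\le0.026/\ell$, independently of $n$.*

*(b) Every noisy digital circuit $\mathcal D^n_\ell$ satisfies $h(\mathcal L)\ge\lambda/672$, where $h$ is the binary entropy in nats.*

*Proof of (a).* Rotate each singlet locally to $\mathrm{CZ}|{++}\rangle$. Apply Lemma 1 on these bonds, followed by Hadamard gates on all atoms. Atom $j$ is excited with probability $\mathbb E\sin^2(\delta_j(z)/2)$ averaged over uniform $z$, so Eq. (4) applies. ∎

The digital floor is numerically small and has not been optimized. It is independent of size and depth, whereas the DA loss tends to zero.

## IV. Conclusion & Outlook

Within the models of Ref. [1], the DA advantage in parity classification grows to the largest possible gap: near-perfect accuracy against random guessing. Additional digital layers and better training cannot close it. Analog errors shrink with the quench duration, while a single digital layer causes an irreversible loss proportional to the system size. Suppressing independent analog errors costs $\Theta(nD^2/\epsilon)$ layers in the worst case.

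Single-qubit errors and Rydberg decay will limit the useful number of quenches, and finding the best gap in their presence is the main practical question. It also remains open whether the exponential separation extends to the average accuracy of many-shot parity classification.

## Appendix A: Suppression of analog noise

### 1. Random Pauli frames

Discard the identity component of $H$, which contributes only a global phase. For a bond $e=(j,j+1)$, write $Z_e=Z_jZ_{j+1}$.

Given disjoint bonds $M$ and $w\in[-1,1]$, draw a Pauli string $P$ as follows. On each unmatched atom, choose a uniform Pauli operator. On each $e\in M$, choose uniformly among the two-qubit Paulis commuting with $Z_e$ with probability $(1+w)/2$, and among those anticommuting with it otherwise. All choices are independent.

**Lemma 2.** *Let $H$ be drawn from the noise model, or be any fixed realization of it. Put $A=w\sum_{e\in M}(\mathbb EJ_e)Z_e$. There is a uniform $v=O(n)$ such that*

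$$
\|\mathbb E[Pe^{-itH}P]-e^{-itA}\|\le vt^2/2 .
$$

*Proof.* Expand $H=\sum_Qc_QQ$ in Pauli strings and write $PQP=\chi_QQ$. The mean of $\chi_Q$ vanishes unless $Q$ is a product of the $Z_e$ with $e\in M$, and $\mathbb E\chi_{Z_e}=w$. Thus $B=PHP-A$ has mean zero, and

$$
\mathbb EB^2=\sum_{Q,Q'}\operatorname{Cov}(c_Q\chi_Q,c_{Q'}\chi_{Q'})\,QQ'.
$$

Distinct bonds of $M$ have independent coefficients and signs, so their covariance vanishes. Any other nonzero term requires $QQ'$ to be a product of the $Z_e$. Since $H$ contains only $X_i$, $Z_i$ and $Z_iZ_j$, at most four $Q'$ remain for each $Q$. By Eq. (2),

$$
\|\mathbb EB^2\|\le4\sum_Q\mathbb Ec_Q^2\le v=O(n).
$$

Apply Duhamel's formula twice. The term linear in $B$ averages to zero, leaving

$$
\mathbb Ee^{-it(A+B)}-e^{-itA}
=-\int_0^t\!ds\int_0^s\!du\;e^{-i(t-s)A}\,\mathbb E\big[Be^{-i(s-u)(A+B)}B\big]\,e^{-iuA}.
$$

By Cauchy–Schwarz, the expectation has norm at most $\|\mathbb EB^2\|$. ∎

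The frames are absorbed into the single-qubit layers. For independent quenches, the errors in Lemma 2 add by telescoping.

### 2. Proof of Theorem 1(a)

Let $\bar J=\mathbb EJ_{j,j+1}$. A CZ layer is locally equivalent to $\exp(-i\frac\pi4\sum_{e\in M}Z_e)$. Implement it with $m$ quenches, using $w=1$ and $t=\pi/(4\bar Jm)$. With $\ell=mD$ and a suitable global phase for $W$,

$$
\delta:=\|\mathbb EU-W\|\le\frac{\ell vt^2}{2}=\frac{\pi^2vD^2}{32\bar J^2\ell}.
$$

Jensen's inequality gives $F\ge1-2\delta$. For a unit vector $\psi$, the error $\xi=(U-W)\psi$ satisfies $\|\mathbb E\xi\|\le\delta$ and $\mathbb E\|\xi\|^2\le2\delta$. Expanding $U\psi=W\psi+\xi$ shows that any event probability changes by at most $4\delta$. Choose $m$ so that $\delta\le\epsilon/4$. ∎

### 3. Proof of Theorem 2

*Constant couplings.* Set $u=\pi/(4J_+)$ and call $\exp(\mp iu\sum_{e\in M}J_eZ_e)$ a segment. On one bond, define

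$$
A(\alpha)=e^{-i\alpha Z_1Z_2}X_2e^{i\alpha Z_1Z_2}=X_2\cos2\alpha+Z_1Y_2\sin2\alpha .
$$

The Fourier series of a square wave gives

$$
\sum_{\substack{p\le L\\ p\text{ odd}}}\frac{A(puJ)-A(-puJ)}{2p}
=Z_1Y_2\sum_{\substack{p\le L\\ p\text{ odd}}}\frac{\sin(2puJ)}p
=\Big(\frac\pi4+O(1/L)\Big)Z_1Y_2 .
$$

The error is uniform because $2uJ\in[\pi J_-/(2J_+),\pi/2]$.

Each exponential of $A(\pm puJ)$ is a single-qubit rotation conjugated by $p$ segments. An $r$-step Lie–Trotter product therefore implements $e^{-i\pi Z_1Y_2/4}$ with error $O(1/L+\ln^2L/r)$, using $O(rL^2)$ segments. This gate is locally equivalent to CZ, and disjoint bonds are treated in parallel.

Hence a fixed sequence of $N=\mathrm{poly}(nD/\epsilon)$ segments implements $W$ within $\epsilon/6$ for all time-independent couplings $J_e\in[J_-,J_+]$.

*A random time scale.* Fix an arbitrary noise history. Use $\ell=mN^K$ quenches of duration $t=u/m$. For $0\le k\le K$, partition them into consecutive level-$k$ intervals of length $mN^k$.

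Choose $k\in\{0,\dots,K-1\}$ uniformly, and choose a uniform level-$(k+1)$ interval. Run the $N$ segments in its $N$ children, using frames with $w=\pm N^{-k}$. Use $w=0$ at all other times. By Lemma 2, each child implements its segment with $J_e$ replaced by the average over that child. The total error in the mean operator is at most

$$
\ell vt^2/2=vu^2N^K/(2m).
\tag{A1}
$$

For a uniformly random quench, let $Y_k$ be the average of $J_e$ over the level-$k$ interval containing it. The sequence $Y_K,\dots,Y_0$ is a martingale in $[0,J_+]$. Its increments are orthogonal, so

$$
\frac1K\sum_{k<K}\mathbb E(Y_k-Y_{k+1})^2\le J_+^2/K .
$$

Replacing every child average by its parent average thus changes the circuit by at most $uNnJ_+/\sqrt K$ in expected norm. After this replacement the couplings are constant, and the first step applies.

Choose $K=O((Nn/\epsilon)^2)$ to make the replacement error at most $\epsilon/6$. Then choose $m$ to make Eq. (A1) at most $\epsilon/6$. For every history, $\|\mathbb EU-W\|\le\epsilon/2$, and so $F\ge1-\epsilon$.

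For conditionally independent and identically distributed noise, take $K=1$. Averaging also over the noise gives $\mathbb E|Y_0-Y_1|\le J_+/\sqrt m$, so polynomial $m$ suffices. ∎

## Appendix B: Lower bound on the number of quenches

We prove Theorem 1(b). Suppose that $F\ge1-\epsilon$, with quench times $t_1,\dots,t_\ell$.

### 1. Noise in one quench

Retain one noise variable $s$ per quench: the Rabi error if $\Omega\ne0$, and the detuning error otherwise. By averaging, all other noise and all random gates can be fixed while keeping $F\ge1-\epsilon$.

Each traceless Hamiltonian is now $H_s=H_0+sB$, with $B=\sum_jX_j$ or $B=\sum_jZ_j$, respectively. The density of $s$ is at least a constant $p_0>0$ on an interval of constant length $2b$.

To remove global phases, we pass from $U$ to $U\otimes\bar U$. Define

$$
\mathcal H_s=H_s\otimes1-1\otimes H_s,\qquad
\mathcal B=B\otimes1-1\otimes B,\qquad
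\mathcal U(s)=e^{-it\mathcal H_s},
$$

and put $x=\sqrt n\,t$. Under $\tau$, the operator $\mathcal B$ is distributed as a sum of $2n$ independent signs, so $\|\mathcal B\|_4^2\le4n$. Duhamel's formula and Hölder's inequality give

$$
\|\mathcal U'\|_4\le2x,\qquad\|\mathcal U''\|_2\le4x^2 .
\tag{B1}
$$

We also have $\|\mathcal U'\|_2\ge c_1x$ for a constant $c_1>0$. To see this, write $\mathcal U'=-i\mathcal U\mathcal K$, where

$$
\mathcal K=\int_0^te^{iu\mathcal H_s}\mathcal Be^{-iu\mathcal H_s}\,du .
$$

If $\Omega=0$, then $\mathcal K=t\mathcal B$. Otherwise, we project onto the conserved energy, as in Mazur's bound [23]. We have

$$
|\tau(\mathcal K\mathcal H_s)|=t|\tau(\mathcal B\mathcal H_s)|\ge0.9\,tn|\Omega|,
$$

while $\|\mathcal H_s\|_2=O(\sqrt n)$. Cauchy–Schwarz gives the claim.

Let $\mathcal M=\mathbb E\mathcal U$ and $G=1-\mathcal M^\dagger\mathcal M$. We claim that

$$
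\tau(G)\ge c_2\min(1,x^2),\qquad\|G\|_2\le C_2\min(1,x^2).
\tag{B2}
$$

For the upper bound, use $0\le G\le1$, Eq. (B1), and the identity $G=\frac12\mathbb E|\mathcal U(s)-\mathcal U(s')|^2$ for independent $s,s'$.

For the lower bound, set $d=\min(b,c_1/(4x))$. Taylor's theorem gives

$$
\|\mathcal U(s+d)-\mathcal U(s)\|_2\ge c_1xd-2x^2d^2\ge c_1xd/2 .
$$

Pairing each $s$ in the left half of the interval with $s+d$, we obtain

$$
\tau(G)=\mathbb E\|\mathcal U-\mathcal M\|_2^2\ge\frac{p_0b}{4}\Big(\frac{c_1xd}2\Big)^2 .
$$

This proves Eq. (B2).

### 2. Accumulation of errors

Let $A$ be the mean doubled circuit just before a given quench. It is a contraction. Its 2-norm cannot increase along the circuit, and the final 2-norm is at least $F$. Hence

$$
\|1-AA^\dagger\|_2^2\le\tau(1-AA^\dagger)\le2\epsilon .
$$

The quench decreases $\|A\|_2^2$ by

$$
\tau(GAA^\dagger)\ge\tau(G)-\sqrt{2\epsilon}\,\|G\|_2\ge\tfrac12c_2\min(1,nt^2),
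$$

provided that $\epsilon_0$ is small enough. These decreases sum to at most $2\epsilon$. Taking also $\epsilon_0<c_2/4$ forces every $nt_k^2<1$, and so

$$
n\sum_kt_k^2\le4\epsilon/c_2 .
\tag{B3}
$$

### 3. Required interaction time

For $D\le2$, take $W$ to be one CZ gate. Otherwise, let $W$ exchange two adjacent blocks of $q=\lfloor(D+3)/6\rfloor$ qubits. This takes $2q-1$ layers of swaps, and hence depth $6q-3\le D$.

Across the cut between the two qubits or blocks, $W$ has $R$ equal operator Schmidt coefficients, with $R=2$ or $R=4^q$. In both cases $\ln R\ge D/6$. Every product unitary has overlap at most $R^{-1/2}$ with $W$.

By Eq. (2), the couplings crossing the cut sum to at most a constant $J_c$. Expand each quench in a Dyson series in these couplings. This expresses the circuit as a combination of product unitaries with total absolute weight at most $e^{J_cT}$, where $T=\sum_kt_k$. Thus $F\le e^{2J_cT}/R$. For $\epsilon\le1/4$, it follows that

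$$
T\ge\frac{\ln R}{4J_c}\ge\frac{D}{24J_c}.
\tag{B4}
$$

Since $T^2\le\ell\sum_kt_k^2$, Eqs. (B3) and (B4) prove the theorem. For equal times, their ratio gives $t=O(\epsilon/(nD))$. ∎

## Appendix C: An explicit analog block

We prove Lemma 1. Write $\bar V_r=\mathbb EV_{j,j+r}$ and set $t=\pi/(m\bar V_1)$.

### 1. Construction

Divide the chain into clusters, namely the pairs in $M$ and the remaining single atoms. Assign the $m-1$ nonconstant rows of a Sylvester–Hadamard matrix cyclically to the clusters. Let $s_{ik}=\pm1$ be the entry assigned to atom $i$ in quench $k$. Conjugate that quench by $X_i$ whenever $s_{ik}=-1$.

The block is a diagonal unitary $e^{-i\Theta}$. For $z\in\{\pm1\}^n$, atom $i$ has occupation $\nu_{ik}=(1-s_{ik}z_i)/2$, which equals one in exactly half the quenches.

By orthogonality of the rows, the coefficient of $z_iz_j$ in $\mathbb E\Theta$ is $\pi\bar V_{|i-j|}/(4\bar V_1)$ when the rows agree, and zero otherwise. Fixed $Z$ rotations remove the linear terms and turn the terms on $M$ into CZ gates.

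The remainder $\Phi$ consists of $\Theta-\mathbb E\Theta$ and couplings at distance at least $m-1$. Consequently,

$$
|\mathbb E\delta_j|\le\pi\sum_{r\ge m-1}\frac{\bar V_r}{\bar V_1},\qquad
\operatorname{Var}\delta_j=t^2\sum_k\Big[\operatorname{Var}\Big(\sum_{i\ne j}\nu_{ik}V_{ij}\Big)+\operatorname{Var}\Delta\Big].
\tag{C1}
$$

### 2. Evaluation of the constant

Put $V_0=C_6/a^6>10.89\ \mu\mathrm s^{-1}$ and $s=\sigma_r/a<0.01124$. Atoms $r$ sites apart have distance at least $ra(1+u)$, where $u$ is symmetric, $|u|<0.225$, and $\mathbb Eu^2\le2s^2$.

The even part of $(1+u)^{-14}$ has positive Taylor coefficients and is below $17.8$ at $u=0.225$. It is therefore at most $1+332u^2$, which gives $\mathbb E(1+u)^{-14}\le1.09$. Jensen's inequality now yields

$$
\bar V_r\le1.09\,V_0/r^6,\qquad
\bar V_1\ge V_0(1+6s^2)^{-3}\ge0.997\,V_0 .
$$

An isotropic Gaussian of standard deviation $\sigma_r$, restricted to a convex set, satisfies $\operatorname{Var}f\le\sigma_r^2\,\mathbb E|\nabla f|^2$ [24]. With $\eta=0.1V_0$, this gives

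$$
\operatorname{Var}V_{j,j+r}\le72(1.09)s^2V_0^2/r^{14}\le\eta^2/r^{14}.
$$

The gradients of the two nearest-neighbor potentials with respect to $\vec r_j$ have negative inner product throughout the cutoff region. Their combined variance is therefore at most $(\nu_{j-1,k}+\nu_{j+1,k})\eta^2$, whose average over $k$ is $\eta^2$.

More distant atoms add at most $2\eta\sum_{r\ge2}r^{-7}<0.017\eta$ to the standard deviation. Equation (C1) and the triangle inequality give

$$
\operatorname{Var}\delta_j\le\frac{\pi^2}{m}\,\frac{0.1017^2+(0.1/10.89)^2}{0.997^2}<\frac{0.1036}m .
$$

Finally, $\sum_{r\ge m-1}r^{-6}\le(m-1)^{-1}\sum_{r\ge3}r^{-5}<0.006/(m-1)$, so $(\mathbb E\delta_j)^2<0.0002/m$. The inequality $\sin^2(\delta/2)\le\delta^2/4$ proves Eq. (4). ∎

## Appendix D: The noisy generalized CNOT layer

Let $\mathcal E$ be the averaged first digital layer. All later operations are mixtures of unitaries, which cannot increase the 2-norm. Circuits with $\ell=0$ depend only on $x_1$ in the classification tasks and give $\mathcal L=1/2$ on singlets, so we assume $\ell\ge1$.

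### 1. Loss within a window

Group the gates into windows of $w$ consecutive bonds, with one further group for any remainder. Ordering constraints between groups occur only at their shared boundary qubits. They form an oriented path, which has no cycle, so the layer can be executed one group at a time. The $w-1$ interior qubits of a window are untouched until that window acts.

**Lemma 3.** *If $\mathcal W$ is the channel of a window and $\Pi$ belongs to any of its gates, then every operator $O$ satisfies*

$$
\|\mathcal W(O)\|_2^2\le\|O\|_2^2-\frac{\lambda}{4w-3}\|[\Pi,O]\|_2^2 .
$$

*Proof.* Equation (3) gives

$$
\|O\|_2^2-\|\mathcal G(O)\|_2^2=\lambda\|[\Pi,O]\|_2^2,\qquad
\|\mathcal G(O)-O\|_2\le2\|[\Pi,O]\|_2 .
$$

Let $d_k$ be the commutator norm encountered at the $k$th gate. The total loss is $\lambda\sum_kd_k^2$. Since $\|[\Pi,A]\|_2\le\|A\|_2$, the commutator of that gate's projector with the initial operator has norm at most

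$$
d_k+2\sum_{i<k}d_i\le\sqrt{4w-3}\,\Big(\sum_id_i^2\Big)^{1/2}.\qquad∎
$$

### 2. Proof of Theorem 3(b)

The initial rotations map each $Z_j$ to $a_j=x_jX+y_jY+z_jZ$, where $(x_j,y_j,z_j)$ now denotes a unit Bloch vector. If $\mathcal C$ is the averaged circuit and $p$ its parity accuracy, then

$$
2p-1=\tau\big(Z_1\,\mathcal C(Z^{\otimes n})\big)\le\|\mathcal E(a_1\otimes\cdots\otimes a_n)\|_2 .
\tag{D1}
$$

*Any gate order.* Direct calculation gives

$$
\|[\Pi_j,a_j\otimes a_{j+1}]\|_2^2=\tfrac12(1-z_j^2x_{j+1}^2).
$$

Take $w=4$. The middle interior qubit is the target of one gate and the control of another. Since $x_j^2+z_j^2\le1$, one of these two squared commutator norms is at least $1/4$.

By Lemma 3, the window multiplies the squared 2-norm by at most $1-\lambda/52$, whatever operator acts outside its interior. There are $\lfloor(n-1)/4\rfloor$ windows, which proves the general bound.

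*Sequential order.* Reflection of the chain and Hadamard conjugation interchange the two directions, so take the order $1,\dots,n-1$. Let $R_j=e^{-4i\theta_{j-1}|-\rangle\langle-|}$. The gate angles are independent, so matrix elements factorize:

$$
\langle b|\mathcal E(\otimes_ja_j)|b'\rangle=\prod_j\langle b_j|A_j^{b_{j-1}b'_{j-1}}|b'_j\rangle,
\qquad A_j^{cc'}=\mathbb E\big[R_j^ca_jR_j^{-c'}\big],
$$

with $b_0=b_0'=0$. Here $A_j^{00}=a_j$ and

$$
A_j^{10}=(A_j^{01})^\dagger=\tfrac12[(1+\mu)+(1-\mu)X]\,a_j .
$$

The operator $A_j^{11}$ is traceless and retains the component $x_jX$. The squared norms are

$$
\|A_j^{00}\|_2^2=1,\qquad
\|A_j^{11}\|_2^2=1-\lambda(1-x_j^2),\qquad
\|A_j^{10}\|_2^2=1-\lambda/2 .
$$

Take the squared modulus of the first $j$ factors, divide by $2^j$, and sum over all indices with $(b_j,b_j')=(c,c')$. Call the result $u_j^{cc'}$. Put $u_j^o=u_j^{01}+u_j^{10}$ and $N_j=u_j^{00}+u_j^{11}+u_j^o$. Then $N_1=1$, and $N_n$ is the square of the norm in Eq. (D1).

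Writing $x=x_{j+1}$, we have

$$
N_j-N_{j+1}=\lambda\big[(1-x^2)u_j^{11}+u_j^o/2\big],\qquad
u_{j+1}^o\ge x^2(u_j^{00}+u_j^{11}).
$$

Adding two successive losses gives

$$
N_j-N_{j+2}\ge\frac\lambda2\big[N_j-(1-x^2)(u_j^{00}-u_j^{11})\big].
$$

The traceless operators $A_j^{00}$ and $A_j^{11}$ contribute equally to $u_j^{00}$ and $u_j^{11}$. The squared moduli of the two diagonal entries of $A_j^{10}$ differ by $\lambda x_jz_j\le\lambda/2$. Hence

$$
u_j^{00}-u_j^{11}\le\frac\lambda4u_{j-1}^o\le\frac{\lambda}{4-2\lambda}N_j ,
$$

where $u_0^o=0$. It follows that

$$
N_{j+2}\le\Big[1-\frac\lambda2\Big(1-\frac{\lambda}{4-2\lambda}\Big)\Big]N_j\le0.984^2N_j ,
$$

which proves Eq. (5). ∎

### 3. Proof of Theorem 4(b)

Fix the initial rotations and the mean angles of the first layer. Let $\rho_x$ be the averaged state after that layer on input $x$.

For $T\subseteq\{1,\dots,n\}$, put $a_T=\prod_{j\in T}a_j$. For uniform $T$, each four-gate window has its interior contained in $T$ independently with probability $1/8$. Parseval's identity and the preceding window bound give

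$$
2^{-n}\sum_x\operatorname{tr}\rho_x^2=\mathbb E_T\|\mathcal E(a_T)\|_2^2
\le(1-\lambda/416)^{\lfloor(n-1)/4\rfloor}=:\kappa_n .
$$

Let $g(u)$ be the mean majority of $S$ independent signs with mean $u$. Its derivative is largest at zero, where

$$
g'(0)=S\,2^{1-S}\binom{S-1}{(S-1)/2}\le\sqrt S .
$$

The rest of the circuit and its readout define a Hermitian observable $O$ with $\|O\|\le1$. For labels $y(x)=\pm1$, the accuracy is therefore at most $(1+\Xi)/2$, where

$$
\Xi=\sup_O\,2^{-n}\sum_xy(x)\,g(\operatorname{tr}O\rho_x).
$$

Take the labels to be independent uniform signs. The Rademacher contraction lemma [25] states that composition with an $L$-Lipschitz function increases such an expected supremum by at most a factor $L$. Together with Cauchy–Schwarz, it gives

$$
\mathbb E_y\Xi\le\sqrt S\;\mathbb E_y\operatorname{tr}\Big|2^{-n}\sum_xy(x)\rho_x\Big|\le\sqrt{S\kappa_n}.
$$

Changing one label changes $\Xi$ by at most $2^{1-n}$. McDiarmid's inequality [25] then yields

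$$
\Pr\big[\Xi>\sqrt{S\kappa_n}+2^{-n/4}\big]\le\exp(-2^{n/2-1}).
$$

At most $4n$ periodic angles determine the $\rho_x$. A grid of spacing $2^{-n}$ has $2^{O(n^2)}$ points and approximates $\Xi$ within $O(\sqrt S\,n2^{-n})$. Take a union bound over this grid, the gate orders, and all odd $S\le2^n$. The failure probability tends to zero.

For larger $S$, the claimed bound is trivial once $C\ge1$ and $c\le(\ln2)/2$. ∎

### 4. Proof of Theorem 5(b)

Take $w=6$. The interior of window $i$ contains the two pairs $(6i-3,6i-2)$ and $(6i-1,6i)$. Until that window acts, the state factorizes as $\rho=\rho_{\rm rest}\otimes\psi$, where $\psi$ is a product of two locally rotated singlets.

The gate between these pairs sees a maximally mixed marginal, so $\langle\Pi\rangle_\psi=1/4$. Thus

$$
\|[\Pi,\rho]\|_2^2=2\cdot\tfrac14\cdot\tfrac34\,\|\rho\|_2^2 .
$$

By Lemma 3, each window multiplies the purity by at most $1-\lambda/56$. The output entropy is therefore at least

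$$
-\ln\operatorname{tr}\rho_{\rm out}^2\ge\frac\lambda{56}\Big\lfloor\frac{n-1}6\Big\rfloor\ge\frac{\lambda n}{672}.
$$

By subadditivity and concavity, the same entropy is at most $n\,h(\mathcal L)$. ∎
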